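\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{alphThm}{Theorem}
\renewcommand{\thealphThm}{\Alph{alphThm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
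\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Catperf}{\mathrm{Cat}^{\mathrm{perf}}}
\newcommand{\Prst}{\mathrm{Pr}^{\mathrm L}_{\mathrm{st}}}
\newcommand{\op}{\mathrm{op}}\newcommand{\co}{\mathrm{co}}
\newcommand{\id}{\mathrm{id}}\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ihom}{\underline{\hom}}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Loc}{Loc}\DeclareMathOperator{\PM}{PM}
\DeclareMathOperator*{\colim}{colim}

\title{Rigid Covers and Localizing Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every compactly generated stable symmetric monoidal $\infty$-category embeds in a rigidly-compactly generated one, by a symmetric monoidal functor which preserves all limits, colimits and internal homs.
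The embedding is assembled from rigid algebras built out of the Brauer category.
Assuming that there are infinitely many measurable cardinals, we also construct a presentable stable $\infty$-category with no cogenerator, so that Brown representability for the dual fails in a well generated triangulated category.
Under the same assumption, the two results combine to give a rigidly-compactly generated category with a proper class of localizing tensor ideals.
\end{abstract}

\tableofcontents

\section{Introduction}

In what follows, \emph{category} means $(\infty,1)$-category and \emph{2-category} means $(\infty,2)$-category.

\subsection{Overview}

\subsubsection*{Localizing ideals}

A stable presentably symmetric monoidal category $\cD$ is \emph{rigidly-compactly generated} if it is compactly generated and its compact objects are exactly the dualizable ones.
Examples include spectra and the derived category of a commutative ring.
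A basic problem about such a category is to classify its \emph{localizing ideals}, the full stable subcategories closed under colimits and under tensoring with arbitrary objects.
Every $E\in\cD$ determines two of them, its homological and its cohomological \emph{Bousfield class}:
$$\{N\mid N\otimes E\simeq 0\},\qquad {}^\perp E:=\{N\mid \ihom(N,E)\simeq 0\}.$$

Ohkawa \cite{Ohk} proved that the homological Bousfield classes of spectra form a set, and Iyengar and Krause \cite{IK} extended this to all well generated tensor triangulated categories.
This does not bound the number of localizing ideals, as some of them are not homological Bousfield classes \cite{Ste}.
The following question goes back, in the case of spectra, to Hovey \cite{Hov} and Hovey and Palmieri \cite{HP}; see \cite{IK,CGR} for more general categories.

\begin{question}\label{q:set}
Do the localizing ideals of a rigidly-compactly generated category form a set? Do its cohomological Bousfield classes?
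\end{question}

Casacuberta, Guti\'errez and Rosick\'y \cite{CGR} showed that, under Vop\v{e}nka's principle, every localizing subcategory of a presentable stable category is generated by one object.
They left open the number of such subcategories, and also whether every \emph{colocalizing} subcategory is generated by one object.
We give negative answers under a much weaker large cardinal axiom.

\begin{alphThm}[Theorem~\ref{t:class}]\label{t:A}
Assume that there are infinitely many measurable cardinals.
Then there is a rigidly-compactly generated category $\cD$ with nonzero objects $N_\alpha$, indexed by all ordinals, such that
$$\ihom(N_\beta,N_\alpha)\simeq 0\quad\text{whenever }\alpha<\beta.$$
In particular, $\cD$ has a proper class of localizing ideals and a proper class of cohomological Bousfield classes.
It also has a colocalizing subcategory which is not generated by a set.
\end{alphThm}

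The theorem is conditional, and we do not know whether it holds in ZFC.
Its hypothesis follows from Vop\v{e}nka's principle, and it shows that ZFC cannot prove a positive answer to Question~\ref{q:set} unless this hypothesis is inconsistent.
The category $\cD$ is constructed for the purpose, and we do not decide the question for spectra.
The proof has two independent parts.

\subsubsection*{Rigid algebras and rigid covers}

The first part uses no set theoretic hypothesis.
It shows that anything which can be expressed by limits, colimits, tensor products and internal homs in a compactly generated category already occurs in a rigid one.

\begin{alphThm}[Theorem~\ref{t:cover}]\label{t:B}
Let $\cA$ be a small idempotent complete stably symmetric monoidal category.
Then there are a rigidly-compactly generated category $\cD$ and a fully faithful symmetric monoidal functor
$$F\colon \Ind(\cA)\hookrightarrow\cD$$
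which preserves all limits, colimits and internal homs.
Moreover, the left adjoint of $F$ is $\Ind(\cA)$-linear.
\end{alphThm}

We call $F$ a \emph{rigid cover}.
It is not obtained by freely adjoining duals, a process described by Ramzi \cite{Ram}.
Indeed, if $\cA$ contains an object $P\simeq P\oplus\one$, then making $P$ dualizable gives $\dim P=\dim P+1$, and the category collapses.
Instead, we present each object of $\cA$ as a filtered colimit of new dualizable objects.

We use terminology and results on adjoints from Neuhauser's theory of rigid algebras \cite{Neu}.
Its starting point is that rigidity is a statement about adjoints and projection formulas, and so makes sense in every symmetric monoidal 2-category.
Maps of rigid commutative algebras have linear right adjoints, and cospans supply the basic examples.
We take the self-duality of the point in the Brauer category, which can be described by cospans of finite sets, and use it to build rigid algebras \emph{over} a non-rigid base.
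These factor any given pairing $X\otimes Y\to\one$ through a dualizable object, and their units have linear right adjoints.
We then reverse the 2-morphisms.
This turns pairings into maps $\one\to X\otimes Y$ and right adjoints into left adjoints, which is what Theorem~\ref{t:B} requires.

As a by-product, every rigid category, compactly generated or not, embeds in a rigidly-compactly generated one (Corollary~\ref{c:rigid}).

\subsubsection*{Cogenerators and Brown representability}

The second part produces the example to which we apply Theorem~\ref{t:B}.
A triangulated category satisfies \emph{Brown representability for the dual} if every product preserving homological functor from it to abelian groups is corepresentable.
Neeman proved this for compactly generated categories \cite{Nee98}, and raised the problem of extending it to well generated ones \cite{Nee01,Nee09}.
Casacuberta and Neeman \cite{CN} found a counterexample which is not well generated.

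\begin{alphThm}[Theorem~\ref{t:nocog} and Corollary~\ref{c:brown}]\label{t:C}
Assume that there are infinitely many measurable cardinals.
Then there is a presentable stable category $\cT$ such that for every $S\in\cT$ there is a nonzero $X\in\cT$ with $\hom(X,S)\simeq0$.
The homotopy category of $\cT$ is well generated and does not satisfy Brown representability for the dual.
\end{alphThm}

The closest earlier result known to us is Neeman's example of an \emph{abelian} category with infinitary operations and no cogenerator \cite[Appendix C]{Nee01}.
As in that example, we use a counting argument to produce elements which die under every map to a small object.
In the stable setting the argument has to be repeated infinitely often, and the measurable cardinals ensure that something survives in the colimit.

\subsection{Organization}

In Section~\ref{s:acyclic} we define acyclic maps of commutative algebras in a 2-category, and record their formal properties.
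In Section~\ref{s:cospans} we construct a rigid algebra from cospans, compute its invariants, and use it to factor a single pairing through a dualizable object.
In Section~\ref{s:covers} we iterate this construction to obtain rigid covers.

Section~\ref{s:cogenerators} constructs the category without cogenerators, and can be read independently.
In Section~\ref{s:class} we combine the two constructions.

\subsection{Notations}

\begin{itemize}
\item $\Catperf$ and $\Prst$ are the symmetric monoidal 2-categories of small idempotent complete stable categories and of presentable stable categories.
A \emph{2-ring} is a commutative algebra in $\Catperf$.
\item $\cU^\co$ is obtained from a 2-category $\cU$ by reversing its 2-morphisms.
The right adjoint of a morphism $f$ is denoted $f^R$.
\item $\hom$ denotes the mapping spectrum and $\ihom$ the internal hom.
\item $\Sym(M)=\bigoplus_n\Sym^n(M)$ is the free commutative algebra on $M$, where $\Sym^n(M)=(M^{\otimes n})_{h\Sigma_n}$.
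\item $\Loc(-)$ and $\langle-\rangle$ denote the localizing subcategory and the localizing ideal generated by a class of objects.
\item We use global choice for constructions indexed by all ordinals.
\end{itemize}

\section{Acyclic maps}\label{s:acyclic}

Let $\cU$ be a symmetric monoidal 2-category.
Following \cite{Neu}, an algebra $A$ in $\cU$ is \emph{rigid} if its unit has a right adjoint and its multiplication has a right adjoint as a map of $A$-bimodules.
Symmetric monoidal 2-functors preserve rigid algebras, and a rigidly-compactly generated category is a rigid algebra in $\Prst$.
We use the following results.
\begin{enumerate}
\item[(R1)] A map of modules with a right adjoint in $\cU$ has a right adjoint as a map of modules if and only if the projection formula holds \cite[\S2.3]{Neu}.
\item[(R2)] Rigid algebras are dualizable, and every map $A\to B$ of rigid commutative algebras has a right adjoint in $\Mod_A(\cU)$ \cite[\S\S3.3--3.5]{Neu}.
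\end{enumerate}

\subsection{Linear adjoints}

We single out the fully faithful maps which satisfy the conclusion of (R2).

\begin{definition}
A map $f\colon A\to B$ of commutative algebras in $\cU$ is \emph{right acyclic} if it has a right adjoint in $\Mod_A(\cU)$ and the unit $\id_A\Rightarrow f^Rf$ is invertible.
It is \emph{left acyclic} if it is right acyclic in $\cU^\co$.
\end{definition}

Applying (R1) in $\cU^\co$, a map $F\colon\cC\to\cD$ of commutative algebras in $\Catperf$ or $\Prst$ is left acyclic if and only if it is fully faithful and has a left adjoint $L$ for which the canonical map
$$L(FX\otimes N)\to X\otimes LN$$
is always an isomorphism.
The model to keep in mind is pullback along a smooth map with contractible fibers.

\begin{observation}\label{o:op}
Both notions are preserved by symmetric monoidal 2-functors, such as $\Ind\colon\Catperf\to\Prst$.
Passing to opposite categories is a symmetric monoidal equivalence $\Catperf\simeq(\Catperf)^\co$.
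Hence a map of 2-rings $\cA\to\cA'$ is left acyclic if and only if $\cA^\op\to\cA'^{\,\op}$ is right acyclic.
\end{observation}

\begin{lemma}\label{l:chains}
Let $(\cA_\alpha)_{\alpha\le\tau}$ be a well-ordered diagram of 2-rings, continuous at limit ordinals, in which every $\cA_\alpha\to\cA_{\alpha+1}$ is left acyclic.
Then $\cA_\alpha\to\cA_\beta$ is left acyclic for all $\alpha\le\beta$.
\end{lemma}

\begin{proof}
We use induction on $\beta$.
Left acyclic maps compose, which handles successors.
Filtered colimits of 2-rings are computed on underlying categories, so for a limit ordinal $\beta$ the category $\cA_\beta$ is the union of its full subcategories $\cA_\gamma$ with $\alpha\le\gamma<\beta$.
Let $L_\gamma$ be the left adjoint of $\cA_\alpha\to\cA_\gamma$.
For $N\in\cA_\gamma$, the restriction of $\hom(N,-)$ to $\cA_\alpha$ is corepresented by $L_\gamma N$.
Thus $\cA_\alpha\to\cA_\beta$ has a left adjoint which restricts to each $L_\gamma$.
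Every instance of the projection formula can be checked in some $\cA_\gamma$.
\end{proof}

\subsection{Internal homs and ideals}

\begin{lemma}\label{l:consequences}
Let $F\colon\cC\to\cD$ be a left acyclic map of commutative algebras in $\Prst$.
\begin{enumerate}
\item $F$ preserves all limits, colimits and internal homs.
\item For every localizing ideal $\cI\subseteq\cC$ we have $F^{-1}\langle F\cI\rangle=\cI$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $F$ preserves colimits by definition, and limits because it has a left adjoint $L$.
The comparison map $F\ihom(X,-)\to\ihom(FX,F-)$ is obtained from the projection formula by passing to right adjoints, so it is invertible.

For (2), let $\cI^\sharp$ consist of those $N\in\cD$ such that $L(N\otimes N')\in\cI$ for all $N'\in\cD$.
This is a localizing ideal.
We have $L(FX\otimes N')\simeq X\otimes LN'$ and $L\one\simeq\one$, so $FX\in\cI^\sharp$ if and only if $X\in\cI$.
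Therefore $\langle F\cI\rangle\subseteq\cI^\sharp$, and the claim follows.
\end{proof}

\section{Cospans and generic dualities}\label{s:cospans}

In this section we adjoin to a 2-ring a self-dual object through which a given pairing factors, without changing the maps between the old objects.
The computation behind this is a spectral form of the first fundamental theorem of invariant theory, for a variant of Deligne's category $\operatorname{Rep}(O_t)$ \cite{Del}.
The idea of building rigid categories by prescribing invariants appears in work of Meir \cite{Mei}, and a related free construction is used by Barthel, Hyslop and Ramzi \cite{BHR}.

\subsection{The Brauer category}

The point is a rigid commutative algebra in cospans of finite sets \cite[\S4.2]{Neu}.
It is therefore self-dual, with evaluation $\pt\sqcup\pt\to\pt\leftarrow\emptyset$.
We keep only the cospans generated by this duality, and forget their closed components.

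\begin{definition}
The \emph{Brauer category} $\Br$ is the following ordinary symmetric monoidal category.
Its objects are finite sets, and the tensor product is disjoint union.
A morphism $S\to S'$ is an isomorphism class of cospans $S\to K\leftarrow S'$ in which every fiber of $S\sqcup S'\to K$ has two elements; in other words, it is a perfect matching of $S\sqcup S'$.
To compose, we form the pushout and discard the points which are not hit by either end.
\end{definition}

Write $\PM(S)=\Br(\emptyset,S)$ for the set of perfect matchings of $S$.
Let $\cG=\Fun(\Br^\op,\Sp)$ with the Day convolution, and let $D\in\cG$ be represented by the point.
The object $D$ is self-dual and its tensor powers are compact generators, so $\cG$ is a rigid algebra in $\Prst$.

Let $\cC$ be any commutative algebra in $\Prst$.
By base change, $\cC\otimes\cG\simeq\Fun(\Br^\op,\cC)$ is a rigid algebra in $\Mod_\cC(\Prst)$.
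Its unit, which we omit from the notation, thus has a $\cC$-linear colimit preserving right adjoint
$$\Gamma\colon\cC\otimes\cG\to\cC.$$
This is evaluation at $\emptyset$, so it commutes with base change in $\cC$, and
$$\Gamma(X\otimes D^{\otimes S})\simeq\bigoplus_{\PM(S)}X.$$
The lax symmetric monoidal structure of $\Gamma$ is given by disjoint union of matchings.

\subsection{Invariants}

Fix $M\in\cC$, and consider the commutative algebra $T=\Sym(M\otimes D)$ in $\cC\otimes\cG$.
A set with two elements has a unique perfect matching, so $\Gamma\Sym^2(M\otimes D)\simeq\Sym^2M$.
This gives a map of commutative algebras
$$Z:=\Sym(\Sym^2M)\to\Gamma T.$$
For a finite set $S$, let
$$W_S=\bigoplus_{S'\subseteq S}\ \bigoplus_{\pi\in\PM(S\setminus S')}M^{\otimes S'}.$$
A pair $(S',\pi)$ determines a perfect matching of $S'\sqcup S$, which joins each element of $S'$ to its copy and agrees with $\pi$ on the rest.
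It therefore determines a map
$$M^{\otimes S'}\to\Gamma\big((M\otimes D)^{\otimes S'}\otimes D^{\otimes S}\big)\to\Gamma(T\otimes D^{\otimes S}).$$

\begin{proposition}\label{p:invariants}
For every finite set $S$, the resulting map of $Z$-modules
$$Z\otimes W_S\to\Gamma(T\otimes D^{\otimes S})$$
is an isomorphism.
\end{proposition}

\begin{proof}
The construction commutes with base change in $\cC$.
We may therefore assume that $\cC$ is freely generated by $M$, that is, $\cC$ is the category of symmetric sequences in spectra and $M$ is the sphere placed on the one-element set.
Evaluate both sides on a finite set $N$.

The value of $T$ on $N$ is $D^{\otimes N}$, so the target is $\Sigma^\infty_+\PM(N\sqcup S)$.
The value of $Z$ on a finite set is the suspension spectrum of its set of partitions into pairs, and the value of $M^{\otimes S'}$ is the suspension spectrum of its set of bijections with $S'$.
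Hence the source is the suspension spectrum of the set of tuples consisting of
\begin{itemize}
\item a subset $S'\subseteq S$ and a perfect matching of $S\setminus S'$,
\item an injection $S'\hookrightarrow N$ and a perfect matching of the complement of its image.
\end{itemize}
Products in $\Gamma$ are given by disjoint union, so our map assembles such a tuple into a perfect matching of $N\sqcup S$.
This is a bijection: $S'$ is recovered as the set of elements of $S$ whose partner lies in $N$.
\end{proof}

\subsection{Factoring a pairing}

\begin{proposition}\label{p:pairing}
Let $\cA$ be a 2-ring and let $e\colon X\otimes Y\to\one$ be a map in $\cA$.
There are a right acyclic map of 2-rings $i\colon\cA\to\cA'$, a dualizable object $D'\in\cA'$ and a map
$$s=(s_X,s_Y)\colon iX\oplus iY\to D'$$
such that $i^R(s)$ is an isomorphism and $i(e)$ factors through $s_X\otimes s_Y$.
\end{proposition}

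\begin{proof}
Take $\cC=\Ind(\cA)$ and $M=X\oplus Y$, and consider
$$\phi=(0,e,0)\colon\ \Sym^2M\simeq\Sym^2X\oplus(X\otimes Y)\oplus\Sym^2Y\to\one.$$
This defines an algebra map $Z\to\one$, while $Z\to\Gamma T$ is adjoint to an algebra map $Z\to T$.
Put $R=T\otimes_Z\one$.
Since $\Gamma$ is $\cC$-linear and preserves colimits, Proposition~\ref{p:invariants} gives
\begin{equation}\label{e:R}
\Gamma(R\otimes D^{\otimes S})\simeq\Gamma(T\otimes D^{\otimes S})\otimes_Z\one\simeq W_S.
\end{equation}

The category $\Mod_R(\cC\otimes\cG)$ is compactly generated by the objects $A\otimes R\otimes D^{\otimes S}$ with $A\in\cA$.
Let $\cA'$ be its 2-ring of compact objects, and let $i(A)=A\otimes R$.
On Ind-categories, the right adjoint of $i$ is $\Gamma$ applied to the underlying object, and this is $\cC$-linear.
By \eqref{e:R} it sends the above generator to $A\otimes W_S$.
As $W_S$ is a finite sum of tensor powers of $M$, this object lies in $\cA$.
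Hence the adjunction restricts to $\cA$ and $\cA'$.
Taking $S=\emptyset$ shows that its unit is invertible, so $i$ is right acyclic.

Let $D'=R\otimes D$.
Taking $S=\pt$ in \eqref{e:R} gives an isomorphism $M\to i^RD'$, and we define $s$ to be its adjunct.
Then $i^R(s)$ is invertible.
Explicitly, $s$ is the $R$-linear extension of
$$M\xrightarrow{\mathrm{coev}}(M\otimes D)\otimes D\to R\otimes D.$$
By the zigzag identity, composing $s\otimes s$ with the evaluation of $D'$ gives the $R$-linear extension of
$$M\otimes M\to\Sym^2M\to T\to R.$$
By the definition of $R$, the map $\Sym^2M\to R$ is $\phi$ followed by the unit.
Restricting to the summand $X\otimes Y$ gives $\mathrm{ev}\circ(s_X\otimes s_Y)\simeq i(e)$.
\end{proof}

We need the same statement with all arrows reversed.

\begin{corollary}\label{c:copairing}
Let $\cA$ be a 2-ring and let $c\colon\one\to X\otimes Y$ be a map in $\cA$.
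There are a left acyclic map of 2-rings $i\colon\cA\to\cA'$, a dualizable object $D'\in\cA'$ and a map
$$p=(p_X,p_Y)\colon D'\to iX\oplus iY$$
such that the left adjoint of $i$ inverts $p$, and $i(c)$ factors through $p_X\otimes p_Y$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{p:pairing} to $\cA^\op$ and use Observation~\ref{o:op}.
\end{proof}

\section{Rigid covers}\label{s:covers}

We now apply Corollary~\ref{c:copairing} to all maps $\one\to X\otimes Y$, and then pass to the subcategory generated by dualizable objects.

\subsection{Enough dualizable objects}

\begin{lemma}\label{l:saturate}
Every 2-ring $\cA$ admits a left acyclic map $i\colon\cA\to\cE$ of 2-rings, with left adjoint $L$, having the following property.
For every $c\colon\one\to X\otimes Y$ in $\cE$ there are a dualizable $D\in\cE$ and a map $p\colon D\to X\oplus Y$ such that $Lp$ is invertible and $c$ factors through $p_X\otimes p_Y$.
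\end{lemma}

\begin{proof}
Well-order the set of triples $(X,Y,c)$ in $\cA$, up to isomorphism.
Apply Corollary~\ref{c:copairing} to their images one at a time, taking colimits at limit ordinals.
Repeat this process with the resulting 2-ring, countably many times, and let $\cE$ be the colimit.
Altogether $\cE$ is the colimit of a chain $(\cA_\alpha)$ as in Lemma~\ref{l:chains}, so $\cA\to\cE$ is left acyclic.

Every triple in $\cE$ is treated at some step $\cA_\alpha\to\cA_{\alpha+1}$, which provides $p$.
The restriction of $L$ to $\cA_{\alpha+1}$ factors through the left adjoint of this step, and so inverts $p$.
\end{proof}

Fix such an $\cE$, and write $i$ and $L$ also for the induced functors on Ind-categories.
The dualizable objects of $\cE$ form a thick subcategory $\cB$, closed under tensor products and duals.
Thus $\cD:=\Ind(\cB)$ is rigidly-compactly generated.
The inclusion $j\colon\cD\to\Ind(\cE)$ is fully faithful and symmetric monoidal, and it preserves compact objects.
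Its right adjoint $q$ is therefore lax symmetric monoidal and preserves colimits.
Let $\cK$ be the kernel of $q$, which consists of the objects receiving no nonzero map from an object of $\cB$.

\begin{lemma}\label{l:kernel}
The subcategory $\cK\subseteq\Ind(\cE)$ is an ideal, and $L$ vanishes on it.
\end{lemma}

\begin{proof}
Let $K\in\cK$ and $V\in\Ind(\cE)$.
A map $B\to K\otimes V$ with $B\in\cB$ corresponds to a map $\one\to K\otimes(V\otimes B^\vee)$.
The unit is compact, so this map factors as
$$\one\xrightarrow{c}X\otimes Y\xrightarrow{u\otimes v}K\otimes(V\otimes B^\vee)$$
with $X,Y\in\cE$.
Choose $p$ for $c$ as in Lemma~\ref{l:saturate}.
The map $u\circ p_X\colon D\to K$ is null because $D$ is dualizable.
As $c$ factors through $p_X\otimes p_Y$, the original map is null.
Thus $K\otimes V\in\cK$.

Now write $K$ as a filtered colimit of objects of $\cE$.
Every map from a compact object to $LK$ factors through $Lu$ for some $u\colon X\to K$ with $X\in\cE$.
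Lemma~\ref{l:saturate} with $Y=0$ gives a map $p\colon D\to X$ from a dualizable object such that $Lp$ is invertible.
Since $u\circ p$ is null, so is $Lu$.
Hence $LK\simeq0$.
\end{proof}

\subsection{The embedding}

\begin{theorem}\label{t:cover}
For every 2-ring $\cA$, there is a left acyclic map $F\colon\Ind(\cA)\to\cD$ of commutative algebras in $\Prst$ such that $\cD$ is rigidly-compactly generated.
In particular, $F$ is fully faithful and preserves all limits, colimits and internal homs.
\end{theorem}

\begin{proof}
For every $V\in\Ind(\cE)$, the cofiber of the counit $jqV\to V$ lies in $\cK$.
Since $\cK$ is an ideal, the cofiber of $jqV\otimes jqV'\to V\otimes V'$ lies in $\cK$ as well.
Applying $q$ shows that the structure map $qV\otimes qV'\to q(V\otimes V')$ is invertible.
Also $q\one\simeq\one$, so $q$ is symmetric monoidal.

Let $F=qi$.
This is a colimit preserving symmetric monoidal functor, with left adjoint $Lj$.
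The counit of this adjunction is the composite
$$LjqiX\to LiX\to X.$$
The first map is invertible because $L$ vanishes on $\cK$, and the second because $i$ is fully faithful.
Thus $F$ is fully faithful.
Similarly, for $N\in\cD$ the projection formula map is the composite
$$Lj(FX\otimes N)\simeq L(jqiX\otimes jN)\to L(iX\otimes jN)\to X\otimes LjN.$$
The first arrow is invertible by both parts of Lemma~\ref{l:kernel}, and the second because $i$ is left acyclic.
The last assertion is Lemma~\ref{l:consequences}.
\end{proof}

The following consequence is not needed later.
It applies, for example, to sheaves of spectra on a compact Hausdorff space.

\begin{corollary}\label{c:rigid}
Every rigid commutative algebra $\cC$ in $\Prst$ admits a right acyclic map to a rigidly-compactly generated category.
\end{corollary}

\begin{proof}
Choose an uncountable regular $\kappa$ such that $\cC$ is $\kappa$-compactly generated and $\cC^\kappa$ is a sub-2-ring, and let $\cP=\Ind(\cC^\kappa)$.
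The colimit functor $k\colon\cP\to\cC$ is symmetric monoidal and has a fully faithful right adjoint $y$.
Since $\cC$ is dualizable, $k$ also has a fully faithful left adjoint $\hat y$, see \cite[\S1]{Efi}.

We claim that the oplax symmetric monoidal functor $\hat y$ is symmetric monoidal.
Write $m_\cC$ and $m_\cP$ for the multiplications.
The structure map $\hat y\,m_\cC\Rightarrow m_\cP(\hat y\otimes\hat y)$ is invertible if and only if the map of right adjoints $(k\otimes k)m_\cP^R\Rightarrow m_\cC^Rk$ is.
Both of these functors preserve colimits, the first because $m_\cP$ preserves compact objects and the second by rigidity.
It thus suffices to evaluate them on $yV$ for $V\in\cC^\kappa$.
There the claim is that
$$\hom(\hat yX\otimes\hat yY,\,yV)\to\hom(\hat y(X\otimes Y),\,yV)$$
is invertible, and both sides are $\hom(X\otimes Y,V)$ because $k\dashv y$ and $k\hat y\simeq\id$.
The same argument applies to the unit.

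Composing $\hat y$ with a rigid cover of $\cP$ gives a fully faithful map of rigid commutative algebras.
It is right acyclic by (R2).
\end{proof}

\section{A category without cogenerators}\label{s:cogenerators}

Throughout this section we assume that there are measurable cardinals $\mu_1<\mu_2<\cdots$, and fix a $\mu_n$-complete nonprincipal ultrafilter $U_n$ on each $\mu_n$.
Recall that $\mu_n$ is regular, and note that $U_n$ contains every final segment of $\mu_n$.

\subsection{Ultrapowers}

For an object $M$ of a presentable stable category, define its ultrapower
$$Q_nM:=\colim_{I\in U_n^\op}\ \prod_I M.$$
This is an exact functor of $M$, and the colimit is $\mu_n$-filtered.
For a spectrum $M$, the groups $\pi_*Q_nM$ are the usual ultrapowers of $\pi_*M$.

\begin{definition}
Let $\cT_0=\Sp$.
For $n\ge1$, let $\cT_n$ be the category of triples
$$(M,\ N,\ \sigma\colon Q_nM\to N),\qquad M,N\in\cT_{n-1}.$$
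A \emph{coordinate} of $\cT_n$ is one of the $2^n$ functors $\cT_n\to\Sp$ obtained by repeatedly passing to $M$ or to $N$.
\end{definition}

The coordinates are jointly conservative.
The next lemma is where we use that the $U_n$ are countably complete ultrafilters; see \cite{Bla} for the classical relation between exactness and measurability.

\begin{lemma}\label{l:coordinates}
The category $\cT_n$ is presentable and stable.
Its coordinates preserve limits, sequential colimits and $\mu_{n+1}$-filtered colimits.
\end{lemma}

\begin{proof}
We use induction, the case $n=0$ being clear.
The coordinates of $\cT_{n-1}$ preserve products and $\mu_n$-filtered colimits, so they commute with $Q_n$.
On sets, the ultrapower by $U_n$ preserves $\mu_{n+1}$-filtered colimits because $\mu_n<\mu_{n+1}$.
It preserves sequential colimits because every function $\mu_n\to\mathbb N$ is constant on a set in $U_n$.
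Checking on homotopy groups of coordinates, $Q_n\colon\cT_{n-1}\to\cT_{n-1}$ preserves both kinds of colimits.
They are therefore computed componentwise in $\cT_n$.
Limits in $\cT_n$ are computed componentwise for any $Q_n$.

The category $\cT_n$ is stable since $Q_n$ is exact, and accessible since it is a pullback of accessible categories along accessible functors \cite[Proposition 5.4.6.6]{HTT}.
Finally, the coproduct of a family $(M_a,N_a,\sigma_a)$ exists: its first component is $M=\bigoplus M_a$, and its second is the pushout of $Q_nM\leftarrow\bigoplus Q_nM_a\to\bigoplus N_a$.
\end{proof}

The functor $\nu\colon\cT_n\to\cT_{n-1}$ given by $(M,N,\sigma)\mapsto N$ has a left adjoint $\iota C=(0,C,0)$, and $\nu\iota\simeq\id$.
Write $e_n=\nu^n\colon\cT_n\to\Sp$, and define
$$\cT:=\lim\big(\cdots\xrightarrow{\nu}\cT_2\xrightarrow{\nu}\cT_1\xrightarrow{\nu}\cT_0\big).$$
This is a limit along right adjoints, so $\cT$ is presentable and stable \cite[Theorem 5.5.3.18]{HTT}.
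An object $S\in\cT$ is a sequence of objects $S_n=(M_n,S_{n-1},\sigma_n)\in\cT_n$.
The functor $S\mapsto S_n$ preserves sequential colimits, because each $\nu$ does.
It has a left adjoint $\iota_n$, given by iterating $\iota$, and the $0$-th term of $\iota_nC$ is $e_nC$.

\subsection{Killing maps to a given object}

We need an elementary version of Shelah's black box, see \cite{GT} for the general principle.

\begin{lemma}\label{l:blackbox}
Let $\mu$ be a regular cardinal and $\lambda$ an infinite cardinal.
There are sets $H$ and $J$, and elements $a_\eta(m),b_\eta(m)\in J$ for $\eta\in H$ and $m<\mu$, with the following properties.
\begin{enumerate}
\item For every coloring of $J$ by at most $\lambda$ colors, there is an $\eta\in H$ such that $a_\eta(m)$ and $b_\eta(m)$ have the same color for each $m<\mu$.
\item If $H'\subseteq H$ has fewer than $\mu$ elements, then for all sufficiently large $m<\mu$ the elements $a_\eta(m)$ and $b_\eta(m)$, for $\eta\in H'$, are all distinct.
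\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the set of ordered pairs of distinct elements of $\lambda^+$.
Let $H=P^\mu$ and $J=P^{<\mu}\times\lambda^+$.
If $\eta(m)=(x,x')$, put $a_\eta(m)=(\eta|_m,x)$ and $b_\eta(m)=(\eta|_m,x')$.
For (1), define $\eta$ recursively: given $\eta|_m$, two of the $\lambda^+$ elements $(\eta|_m,x)$ have the same color.
For (2), the regularity of $\mu$ implies that the restrictions $\eta|_m$, for $\eta\in H'$, are distinct once $m$ is large.
\end{proof}

\begin{proposition}\label{p:kill}
Let $C\in\cT_{n-1}$ and $S=(M,N,\sigma)\in\cT_n$.
There are an object $B\in\cT_n$ and a map $y\colon\iota C\to B$ such that
\begin{enumerate}
\item the map $\hom(B,S)\to\hom(\iota C,S)$ is zero on homotopy groups, and
\item the map $e_n(y)$ is injective on homotopy groups.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\mu=\mu_n$ and $Q=Q_n$.
Choose an infinite cardinal $\lambda\ge|\pi_*\hom(C,M)|$ and apply Lemma~\ref{l:blackbox}.
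Let $V=\bigoplus_JC$, with inclusions $\mathrm{in}_t$.
For $\eta\in H$, let $d_\eta\colon C\to\prod_\mu V\to QV$ be given by the components
$$\mathrm{in}_{a_\eta(m)}-\mathrm{in}_{b_\eta(m)},\qquad m<\mu.$$
For $H'\subseteq H$, let $N_{H'}\in\cT_{n-1}$ be the pushout of
$$C\xleftarrow{\ \nabla\ }\bigoplus_{H'}C\xrightarrow{\ (d_\eta)\ }QV,$$
where $\nabla$ is the fold map.
Define $B=(V,N_H,\rho)$, where $\rho\colon QV\to N_H$ is the canonical map.
The other canonical map $C\to N_H$ defines $y$, and we denote it by the same letter.
By construction, $y\simeq\rho\, d_\eta$ for every $\eta\in H$.

For (1), the bound on $\lambda$ is invariant under shifting $S$, so it is enough to consider a map $B\to S$.
It has components $f\colon V\to M$ and $g\colon N_H\to N$ with $g\rho\simeq\sigma\,Q(f)$.
Color $t\in J$ by the homotopy class of $f\circ\mathrm{in}_t$, and choose $\eta$ as in Lemma~\ref{l:blackbox}(1).
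The map $Q(f)\,d_\eta$ factors through a map $C\to\prod_\mu M$ all of whose components are null.
Therefore
$$gy\simeq g\rho\,d_\eta\simeq\sigma\,Q(f)\,d_\eta\simeq0.$$

For (2), note that $N_H$ is the colimit of the $N_{H'}$ with $|H'|<\mu$.
This colimit is $\mu$-filtered, so it is preserved by $e_{n-1}$.
It thus suffices to show that $e_{n-1}C\to e_{n-1}N_{H'}$ is injective on homotopy groups for each such $H'$.

For $m<\mu$, let $\ell_m\colon V\to C$ be the identity on the summands $a_\eta(m)$ with $\eta\in H'$, and zero on all other summands.
These maps induce a map $r\colon QV\to QC$.
By Lemma~\ref{l:blackbox}(2), there is a final segment of $\mu$ on which
$$\ell_m\circ(\mathrm{in}_{a_\eta(m)}-\mathrm{in}_{b_\eta(m)})\simeq\id_C\quad\text{for all }\eta\in H'.$$
Final segments lie in $U_n$, so each $r\,d_\eta$ is homotopic to the diagonal $C\to QC$.
Hence the diagonal factors through $C\to N_{H'}$.
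On the homotopy groups of $e_{n-1}$, the diagonal is the embedding of a group in its ultrapower, which is injective.
\end{proof}

\subsection{Brown representability}

\begin{theorem}\label{t:nocog}
For every $S\in\cT$ there is a nonzero $X\in\cT$ such that $\hom(X,S)\simeq0$.
\end{theorem}

\begin{proof}
Let $X_0\in\cT_0$ be the sphere spectrum.
Given $X_{n-1}\in\cT_{n-1}$, apply Proposition~\ref{p:kill} to $X_{n-1}$ and $S_n$ to obtain a map $\iota X_{n-1}\to X_n$.
Define
$$X=\colim_n\ \iota_nX_n\in\cT.$$
Then $\hom(X,S)\simeq\lim_n\hom(X_n,S_n)$.
The transition maps are zero on homotopy groups, so the limit vanishes by the Milnor sequence.

On the other hand, the projection $\cT\to\cT_0$ preserves sequential colimits, so it sends $X$ to $\colim_ne_nX_n$.
Here the transition maps are injective on homotopy groups, and the first term is the sphere spectrum.
Hence $X$ is nonzero.
\end{proof}

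The next argument follows the pattern of \cite{CN}, and of the classical non-representable functor built from arbitrarily large simple groups.

\begin{corollary}\label{c:brown}
The homotopy category of $\cT$ is well generated, and does not satisfy Brown representability for the dual.
\end{corollary}

\begin{proof}
The homotopy category of any presentable stable category is well generated.
For each regular cardinal $\lambda$, apply Theorem~\ref{t:nocog} to the product of representatives of all $\lambda$-compact objects.
This gives a nonzero $X_\lambda$ such that $\hom(X_\lambda,S)\simeq0$ for every $\lambda$-compact $S$.
Any given $S$ is $\lambda$-compact for all large $\lambda$, so
$$h(S)=\prod_\lambda\pi_0\hom(X_\lambda,S)$$
has only a set of nonzero factors.
Thus $h$ is a product preserving homological functor to abelian groups.
If it were corepresented by $Y$, then every $X_\lambda$ would be a retract of $Y$ by Yoneda's lemma.
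This is impossible, since $\hom(X_\lambda,Y)\simeq0$ for large $\lambda$.
\end{proof}

\section{The class of localizing ideals}\label{s:class}

The category $\cT$ is not compactly generated, and we have given it no tensor product.
We first use rigid covers to remove both defects, and then deduce the main theorem.

\subsection{From subcategories to ideals}

This subsection uses no large cardinals.

\begin{proposition}\label{p:transfer}
For every presentable stable category $\cT$, there are a rigidly-compactly generated category $\cD$ and a fully faithful limit preserving functor $G\colon\cT\to\cD$ such that for all $X,Y\in\cT$:
\begin{enumerate}
\item $\ihom(GX,GY)\simeq0$ if and only if $\hom(X,Y)\simeq0$, and
\item if $GX\in\langle GY\rangle$, then $X\in\Loc(Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\kappa$ such that $\cT$ is $\kappa$-compactly generated, and let $\cP=\Ind(\cT^\kappa)$.
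The colimit functor $k\colon\cP\to\cT$ has a fully faithful right adjoint $y$.
Let $\cA$ be the trivial square-zero extension of the unit of $\Catperf$ by $\cT^\kappa$.
Then $\Ind(\cA)\simeq\Sp\times\cP$, with tensor product
$$(E,P)\otimes(E',P')\simeq\big(E\otimes E',\ (E\otimes P')\oplus(E'\otimes P)\big).$$
Let $F\colon\Ind(\cA)\to\cD$ be a rigid cover, as in Theorem~\ref{t:cover}, and put $GX=F(0,yX)$.
This functor is fully faithful and preserves limits.

The formula for the tensor product shows that
$$\ihom\big((0,yX),(0,yY)\big)\simeq\big(\hom(X,Y),0\big).$$
As $F$ is fully faithful and preserves internal homs, this proves (1).
The same formula shows that $0\times k^{-1}\Loc(Y)$ is a localizing ideal.
It contains $(0,yY)$, so (2) follows from Lemma~\ref{l:consequences}.
\end{proof}

\begin{corollary}
The following statements are equivalent.
\begin{enumerate}
\item Every rigidly-compactly generated category has only a set of singly generated localizing ideals.
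\item Every presentable stable category has only a set of singly generated localizing subcategories.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\Loc(X)\neq\Loc(Y)$, then $\langle GX\rangle\ne\langle GY\rangle$ by Proposition~\ref{p:transfer}, so (1) implies (2).
Conversely, $\langle N\rangle=\Loc(N\otimes C)$, where $C$ is the sum of a set of compact generators.
\end{proof}

\subsection{The counterexample}

\begin{theorem}\label{t:class}
Assume that there are infinitely many measurable cardinals.
Then there is a rigidly-compactly generated category $\cD$ with nonzero objects $N_\alpha$, indexed by all ordinals, such that $\ihom(N_\beta,N_\alpha)\simeq0$ for $\alpha<\beta$.
Moreover:
\begin{enumerate}
\item The localizing ideals $\langle N_\alpha\rangle$ are pairwise distinct.
\item The cohomological Bousfield classes ${}^\perp N_\alpha$ are pairwise distinct.
\item $\cD$ has a colocalizing subcategory which is not generated by a set of objects.
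\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cT$ be the category of Section~\ref{s:cogenerators}, and let $G\colon\cT\to\cD$ be as in Proposition~\ref{p:transfer}.
Using Theorem~\ref{t:nocog}, choose recursively nonzero objects $X_\beta\in\cT$ such that
$$\hom\Big(X_\beta,\ \prod_{\alpha<\beta}X_\alpha\Big)\simeq0,$$
and put $N_\beta=GX_\beta$.
These objects are nonzero, and $\ihom(N_\beta,N_\alpha)\simeq0$ for $\alpha<\beta$ by Proposition~\ref{p:transfer}.

Let $\alpha<\beta$.
The localizing ideal ${}^\perp N_\alpha$ contains $N_\beta$ but not $N_\alpha$, so $N_\alpha\notin\langle N_\beta\rangle$.
This proves (1).
The object $N_\beta$ lies in ${}^\perp N_\alpha$ but not in ${}^\perp N_\beta$, which proves (2).

For (3), the essential image of $G$ is a stable subcategory closed under limits, so it is colocalizing.
Suppose that it is generated by a set of objects $GS_a$.
By Theorem~\ref{t:nocog}, there is a nonzero $X\in\cT$ with $\hom(X,\prod_aS_a)\simeq0$.
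The kernel of $\hom(GX,-)$ is colocalizing and contains every $GS_a$.
It therefore contains $GX$, which is a contradiction.
\end{proof}

\begin{remark}
Vop\v{e}nka's principle implies the existence of infinitely many measurable cardinals.
Under this principle, every localizing subcategory of $\cD$ is singly generated by \cite{CGR}.
Theorem~\ref{t:class} shows that the dual statement is then false, and that there is nevertheless a proper class of localizing subcategories.
\end{remark}

\end{document}
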